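\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\sff}{\mathrm{I\!I}}
\newcommand{\eps}{\varepsilon}

\title[Constant X-ray transform and umbilical boundary]
{A short proof that a constant geodesic X-ray transform forces an umbilical boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ilmavirta and Paternain proved that if an integrable function $f$ on a simple
manifold has integral $1$ along almost every geodesic, then the boundary is
umbilical and $f=d^{-1/2}w$, where $d$ is the distance to the boundary and $w$ is
smooth with explicit boundary values. Their proof rests on the theory of
pseudodifferential boundary problems with a fractional transmission condition.
We give a short proof of the full theorem in which no boundary problem occurs.
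The point is that the normal operator applied to $f$ is known outside the
manifold too: it is the solid angle under which the manifold is seen. We also
show that umbilicity alone follows by calculus from Santal\'o's formula, locally
and without simplicity.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a smooth compact Riemannian manifold of dimension $n\ge2$, with
interior $M^\circ$. We always assume that $\partial M$ is strictly convex, that
is, its second fundamental form $\sff$ is positive definite. The manifold is
\emph{simple} if it is also simply connected and has no conjugate points.
Functions in $C^\infty(M)$ are smooth up to the boundary. We give a new proof of
the following result.

\begin{theorem}[Ilmavirta--Paternain {\cite[Theorem 1]{IP}}]\label{thm:main}
Let $M$ be simple, and let $f\in L^1(M)$ have integral $1$ over almost every
maximal geodesic. Then $\partial M$ is umbilical: there is a function $\kappa$
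with $\sff(u,u)=\kappa(x)|u|^2$ for all $u\in T_x\partial M$. Moreover,
$f=d(\cdot,\partial M)^{-1/2}w$ near $\partial M$, where $w\in C^\infty(M)$ and
\[
w=\sqrt{\frac{\kappa}{2\pi^2}}\qquad\text{on }\partial M .
\]
\end{theorem}

\subsection*{Previous work}
The difficulty is to pass from $f\in L^1$ to $f\in d^{-1/2}C^\infty(M)$. In
\cite{IP} this step is quoted from Monard, Nickl and Paternain
\cite[Theorems 2.2 and 4.8]{MNP}, who show that the normal operator $N=I^*I$ of
the X-ray transform $I$ is a bijection $d^{-1/2}C^\infty(M)\to C^\infty(M)$.
Their argument verifies a $(-\frac12)$-transmission condition for the full symbol
of $N$, and then uses the H\"ormander--Grubb theory of boundary problems \cite{G}
and the injectivity of $I$; see the survey \cite[\S5.2]{Mo}. The proof in
\cite{IP} is completed by two lemmas on the asymptotics of integrals over short
geodesics.

I know of no other proof of Theorem~\ref{thm:main}. Mazzeo and Monard
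\cite[\S2.3]{MM} prove more general boundary determination results, but for
functions already assumed to have a polyhomogeneous expansion. For Euclidean
domains there are elementary arguments using moments and plane sections
\cite{IP,DS}, tools which a general manifold lacks.

\subsection*{What is new}
(a) We prove all of Theorem~\ref{thm:main}, including the smoothness of $w$,
without \cite{MNP}. We use no transmission condition, no boundary regularity or
Fredholm theory, and no injectivity theorem. A boundary problem arises only
because the equation $Nf=\text{const}$ discards information. If $f$ is extended
by zero, the hypothesis determines $Nf$ on \emph{both} sides of $\partial M$. So
the ordinary interior parametrix applies, and a Fourier transform in one variable
gives the form of $f$. The two asymptotic lemmas are replaced by one
substitution. This proof occupies Sections~\ref{sec:nf} and~\ref{sec:proof}.

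(b) If only umbilicity is wanted, no pseudodifferential operators are needed at
all. Section~\ref{sec:local} gives a separate calculus proof of the following
stronger statement. In \cite{IP} such a local statement is obtained on manifolds
only when $f$ is assumed to be $d^{-1/2}$ times a continuous function.

\begin{theorem}\label{thm:local}
Let $W\subset M$ be an open neighbourhood of $x_0\in\partial M$, where $M$ need
not be simple. If $f\in L^1(W)$ has integral $1$ over almost every geodesic that
joins two boundary points and lies in $W$, then $\partial M$ is umbilical
at~$x_0$.
\end{theorem}

Section~\ref{sec:eucl} records how the characterization of Euclidean balls in
\cite{IP} follows.

\subsection*{Standard facts used}
The proof of Theorem~\ref{thm:main} uses four textbook facts, none of which
concerns a boundary problem. We write $\gamma_v$ for the maximal geodesic with
initial unit vector $v$.

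\begin{enumerate}
\item[(F1)] In a Riemannian extension of a simple manifold, its open
$\eps$-neighbourhood $U$ is the interior of a simple manifold for small $\eps$
\cite[\S3.8]{PSU}. On $U$ the operator
\[
Nf(x)=\int_{S_xU}\int f(\gamma_v(t))\,dt\,dv
\]
is a classical elliptic pseudodifferential operator of order $-1$
(\cite[Lemma~3.1]{PU}, \cite[\S8.1]{PSU}). Its kernel is $O(d(x,x')^{1-n})$, so
by Fubini's theorem this formula holds almost everywhere for compactly supported
$f\in L^1$.

\item[(F2)] Such an operator has a properly supported classical parametrix $Q$ of
order $1$. Thus $QNf-f$ is smooth for compactly supported $f$, and $Q\varphi$ is
smooth wherever $\varphi$ is \cite[\S\S2--5]{Sh}.

\item[(F3)] Let $r_\pm^\alpha$ be $|r|^\alpha$ for $\pm r>0$ and $0$ otherwise,
defined as a distribution for all $\alpha\notin\mathbb Z$ by analytic
continuation. Its Fourier transform and its inverse Fourier transform are linear
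combinations of $\tau_+^{-1-\alpha}$ and $\tau_-^{-1-\alpha}$
\cite[\S\S3.2, 7.1]{H}.

\item[(F4)] A smooth function $F(x,\lambda)$ that is odd in $\lambda$ can be
written as $\lambda H(x,\lambda^2)$ with $H$ smooth \cite{W}.
\end{enumerate}

Applying a parametrix for $N$ on a larger manifold is a familiar device; see
Stefanov and Uhlmann \cite{SU}. Step~2 below proves directly a special case of the
principle that pseudodifferential operators preserve conormal distributions
\cite[\S18.2]{H}.

\section{Geodesics near the boundary}\label{sec:nf}

This section does not use simplicity. Let $U$ be the open $\eps$-neighbourhood of
$M$ in an extension. Choose $\rho\in C^\infty(U)$ that is positive in $M^\circ$
and equals the signed distance to $\partial M$ near $\partial M$ and outside $M$.
Let $G\subset SU$ be the compact set of unit vectors tangent to $\partial M$, and
put
\[
k(u)=\sqrt{2\,\sff(u,u)},\qquad u\in G .
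\]
For $u\in G$ we have $(\rho\circ\gamma_u)''(0)=-\sff(u,u)<0$. By continuity, if
$\eps$ is small,
\begin{equation}\label{eq:nomin}
\text{along a geodesic of $U$, the function $\rho$ has no local minimum with
value $\le0$.}
\end{equation}
In particular a geodesic of $U$ meets $M^\circ$ in at most one segment, which we
call its \emph{chord}.

For $v$ near $G$, the implicit function theorem shows that $\rho\circ\gamma_v$
has a unique critical point $t_v$ near $0$, and that $t_v$ is smooth in $v$. Put
$m(v)=\rho(\gamma_v(t_v))$. Taylor's formula gives
$\rho(\gamma_v(t))=m(v)-q(v,t)(t-t_v)^2$, with $q$ smooth and $q(u,0)=k(u)^2/4$
on $G$. Setting $z(v,t)=(t-t_v)\sqrt{q(v,t)}$, we obtain the Morse normal form
\begin{equation}\label{eq:morse}
\rho(\gamma_v(t))=m(v)-z^2,\qquad \partial_tz>0,\qquad
\partial_tz(u,0)=\tfrac12k(u)\quad(u\in G),
\end{equation}
for $v$ near $G$ and $t$ in a fixed interval $[-\delta,\delta]$. If $v$ is close
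enough to $G$, then at $t=\pm\delta$ the function $\rho\circ\gamma_v$ is negative
and decreases as $|t|$ grows. By \eqref{eq:nomin} it stays negative for
$|t|\ge\delta$. So for all $v$ in an open neighbourhood $V$ of $G$,
\begin{equation}\label{eq:chord}
\text{$\gamma_v$ meets $M^\circ$ if and only if $m(v)>0$, and its chord is then
$\{z^2<m(v)\}$.}
\end{equation}

For $x$ near $\partial M$, write $v\in S_xU$ as $v=s\nabla\rho+\sqrt{1-s^2}\,u$,
where $s=d\rho(v)$ and $u$ is a unit vector orthogonal to $\nabla\rho$. Then
$dv=(1-s^2)^{(n-3)/2}\,du\,ds$, where $du$ is the measure on the equator
(counting measure if $n=2$). Put $\sigma=-z(v,0)$. Equation \eqref{eq:morse} and
its $t$-derivative at $t=0$ read
\begin{equation}\label{eq:sigma}
m(v)=\rho(x)+\sigma^2,\qquad s=2\sigma\,\partial_tz(v,0).
\end{equation}
Hence $\partial\sigma/\partial s=1/k$ on $G$. After shrinking $V$ we may use
$\sigma$ in place of $s$ as a coordinate on $V$, and
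\begin{equation}\label{eq:J}
dv=J(x,u,\sigma)\,du\,d\sigma,\qquad\text{with $J$ smooth and $J=k$ on $G$.}
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Extend $f$ by zero to $U$, and fix $x_0\in\partial M$.

\subsection*{Step 1: $Nf$ is a solid angle}
For almost every $v\in SU$, the integral of $f$ along $\gamma_v$ is $1$ if
$\gamma_v$ meets $M^\circ$ and $0$ otherwise. So for almost every $x\in U$,
\[
Nf(x)=|S^{n-1}|-\bigl|\{v\in S_xU:\gamma_v\text{ misses }M^\circ\}\bigr| .
\]
The vectors in the compact set $S_{x_0}U\setminus V$ are transversal to
$\partial M$, so their geodesics meet $M^\circ$, and this is an open condition.
Thus for $x$ near $x_0$ all the missing directions lie in $V$. By
\eqref{eq:chord} and \eqref{eq:sigma} they are those with $\sigma^2\le-\rho(x)$.
Their measure is $F(x,\rho_-^{1/2})$, where
\[
F(x,\lambda)=\int_{-\lambda}^{\lambda}\int J(x,u,\sigma)\,du\,d\sigma .
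\]
This function is smooth and odd in $\lambda$, so it equals
$\lambda H(x,\lambda^2)$ by (F4). With the smooth function $a(x)=H(x,-\rho(x))$
we get, in a two-sided neighbourhood of $x_0$,
\begin{equation}\label{eq:Nf}
Nf=|S^{n-1}|-a\,\rho_-^{1/2}.
\end{equation}

\subsection*{Step 2: apply the parametrix}
Since $Nf$ is constant in $M^\circ$, (F2) shows that $f$ is smooth there, after a
change on a null set. This change does not affect the hypothesis.

Near $x_0$ take coordinates $x=(y,r)\in\R^{n-1}\times\R$ with $r=\rho$. Let
$\chi$ be a smooth cutoff with small support, equal to $1$ near $x_0$. The
operator $P\varphi=-\chi\,Q(\chi a\varphi)$ is a classical pseudodifferential
operator of order $1$ on $\R^n$ with compactly supported kernel. Let
$p(x;\eta,\tau)$ be its full symbol. By \eqref{eq:Nf} and (F2),
\[
f=Pb+\text{(a smooth function)}\quad\text{near }x_0,
\qquad\text{where } b=r_-^{1/2}.
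\]
Because $b$ depends only on $r$, we have, in the sense of distributions,
\[
Pb(x)=\frac1{2\pi}\int_\R e^{ir\tau}\,p(x;0,\tau)\,\hat b(\tau)\,d\tau .
\]
By (F3), $\hat b$ is a combination of $\tau_\pm^{-3/2}$. Fix an integer
$\ell\ge0$. Expanding $p$ in homogeneous terms gives
\[
p(x;0,\tau)\,\hat b(\tau)
=\sum_{j=0}^{\ell}\sum_\pm c_j^\pm(x)\,\tau_\pm^{-j-1/2}+e(x,\tau).
\]
Here the $c_j^\pm$ are smooth, $e$ is a distribution in $\tau$ depending smoothly
on $x$, and $\partial_x^\beta e=O(|\tau|^{-\ell-3/2})$ for $|\tau|\ge1$ and all
$\beta$. Split $e$ with a cutoff in $\tau$. The compactly supported part
contributes a smooth function to $Pb$. The rest contributes a $C^\ell$ function,
by differentiation under the integral. By (F3), the terms with index $j$
contribute smooth multiples of $r_\pm^{j-1/2}=(\pm r)^jr_\pm^{-1/2}$. Therefore,
on a neighbourhood of $x_0$ that does not depend on $\ell$,
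\begin{equation}\label{eq:ABR}
f=A\,r_+^{-1/2}+B\,r_-^{-1/2}+R,\qquad A,B\in C^\infty,\quad R\in C^\ell .
\end{equation}

\subsection*{Step 3: $f$ vanishes outside $M$}
For $r<0$, equation \eqref{eq:ABR} says that $B=-|r|^{1/2}R$. It follows that
$\partial_r^jR(y,0)=0$ for all $y$ and all $j\le\ell$. Indeed, if $j$ were the
least exception at some $y$, then $B(y,r)\sim c|r|^{j+1/2}$ as $r\uparrow0$, with
$c\ne0$. This is impossible for a smooth function.

Thus all derivatives of $R$ of order at most $\ell$ vanish on $\{r=0\}$, and
$\partial^\beta R=O(|r|^{\ell-|\beta|})$ for $|\beta|\le\ell$. By the Leibniz
rule, the derivatives of $r^{1/2}R$ of order at most $\ell$ are $O(r^{1/2})$ as
$r\downarrow0$. So the function $r^{1/2}f=A+r^{1/2}R$ on $\{r>0\}$ is $C^\ell$ up
to the boundary. Since $\ell$ and $x_0$ were arbitrary,
\[
w:=\rho^{1/2}f\in C^\infty(M).
\]

\subsection*{Step 4: the boundary value}
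Let $u\in G$ be based at $x_0$. Let $v\to u$ through vectors based in $M^\circ$
whose chords give $f$ the integral $1$; almost all vectors qualify. By
\eqref{eq:morse}, \eqref{eq:chord} and the substitution
$z=\sqrt{m(v)}\,\sin\theta$,
\[
1=\int_{z^2<m(v)}\frac{w(\gamma_v(t))}{\sqrt{m(v)-z^2}}\,dt
=\int_{-\pi/2}^{\pi/2}\frac{w(\gamma_v(t))}{\partial_tz(v,t)}\,d\theta
\;\longrightarrow\;\frac{2\pi\,w(x_0)}{k(u)},
\]
because the chord shrinks to $x_0$. Hence
$w(x_0)=k(u)/(2\pi)=\sqrt{\sff(u,u)/(2\pi^2)}$. The left side does not depend on
$u$, so $\partial M$ is umbilical at $x_0$, and $w(x_0)$ has the stated value.
\qed

\section{Umbilicity by calculus: proof of Theorem~\ref{thm:local}}
\label{sec:local}

This proof uses only Section~\ref{sec:nf} and Santal\'o's formula
\cite[\S3.6]{PSU}. The formula says that if a union of chords in $SM$ is
parametrized by the entry vector $v\in S_yM$, $y\in\partial M$, and by arc length
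$t$, then the Liouville measure is $s\,dt\,dv\,dy$, where $s=d\rho(v)>0$.

Let $\bar k(y)$ be the mean of $k$ over the unit sphere $S_y\partial M$. Take a
smooth cutoff $\chi\ge0$ on $\partial M$, supported close to $x_0$, with
$\chi(x_0)=1$. Define $\psi=\chi\,(1-\bar k/k)$ on $G$. Then
\begin{equation}\label{eq:psi}
\int_{S_y\partial M}\psi k\,du=0\quad\text{for all }y,
\qquad\qquad
\int_G\psi k^2=\int_G\chi\,(k-\bar k)^2 .
\end{equation}
Let $\tilde\psi$ be a smooth extension of $\psi$ to $SU$, supported over a small
neighbourhood of $x_0$, and put $\psi(v)=\tilde\psi(\dot\gamma_v(t_v))$ for
$v\in V$. This extends $\psi$ smoothly, and like $m$ it is constant along short
chords.

By \eqref{eq:chord}, the chords with $m<h$ have length $O(\sqrt h)$. For small
$h>0$, those on which $\psi\ne0$ therefore lie in $W$. Integrate $f\psi$ over
these chords. By Santal\'o's formula, the hypothesis and \eqref{eq:sigma},
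\[
\int_{W\cap\{\rho<h\}}f(x)\int_{\sigma^2<h-\rho(x)}\psi\,dv\,dx
=\int_{\partial M}\int_{0<\sigma<\sqrt h}\psi\,s\,dv\,dy .
\]
On the right, \eqref{eq:sigma} and \eqref{eq:J} give
$\psi\,s\,dv=\bigl(\psi(u)k(u)^2\sigma+O(\sigma^2)\bigr)\,du\,d\sigma$. So the
right side is $\frac h2\int_G\psi k^2+O(h^{3/2})$.

On the left, $\int\psi J\,du$ is a smooth function of $(x,\sigma)$, and by
\eqref{eq:psi} it vanishes when $\rho(x)=\sigma=0$. It is therefore $O(\sqrt h)$
on the domain of integration, and the inner integral is $O(h)$. So the left side
is bounded in absolute value by $Ch\int_{W\cap\{\rho<h\}}|f|=o(h)$.

Divide by $h$ and let $h\to0$. By \eqref{eq:psi}, $\int_G\chi\,(k-\bar k)^2=0$.
Thus $k$ is constant on $S_{x_0}\partial M$, that is, $x_0$ is umbilical. \qed

\section{Euclidean domains}\label{sec:eucl}

For completeness we deduce the second theorem of \cite{IP}. The planar argument
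is that of \cite{IP,DS}, and I claim no novelty for it. For $n\ge3$, a different
elementary proof, valid for all bounded convex domains, is in \cite{DS}.

\begin{corollary}[{\cite[Theorem 2]{IP}}]
Let $\Omega\subset\R^n$, $n\ge2$, be a smooth, bounded, strictly convex domain.
There is $f\in L^1(\Omega)$ with integral $1$ over almost every line meeting
$\Omega$ if and only if $\Omega$ is a ball. The function $f$ is then unique.
\end{corollary}

\begin{proof}
Suppose $f$ exists. If $n\ge3$, then $\partial\Omega$ is umbilical by
Theorem~\ref{thm:local}, and it is classical that a closed connected umbilical
hypersurface of $\R^n$ is a sphere. If $n=2$, let $(a(\theta),b(\theta))$ be the
range of $x\cdot\theta$ on $\Omega$, for $\theta\in S^1$. By Fubini's theorem,
for almost every $\theta$,
\[
L:=\int f\,dx=b-a,\qquad \int (x\cdot\theta)f\,dx=\frac{b^2-a^2}2 .
\]
With $c=L^{-1}\int xf\,dx$ this gives $b(\theta)=c\cdot\theta+L/2$, for all
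$\theta$ by continuity. So $\Omega$ has the support function of a disc, and is
that disc.

Conversely, on the ball $|x|<R$ take $f=\pi^{-1}(R^2-|x|^2)^{-1/2}$. Its integral
over a chord of length $2l$ is $\pi^{-1}\int_{-l}^l(l^2-t^2)^{-1/2}\,dt=1$.
Finally, by Fubini's theorem, the Fourier transform of the difference of two
solutions vanishes on $\theta^\perp$ for almost every $\theta\in S^{n-1}$. Being
continuous, it vanishes everywhere.
\end{proof}

\end{document}
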